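\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Dstar}{\mathbb D^{*}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{int}

\title[Bergman kernel zeros on Reinhardt domains]
{Bergman Kernel Zeros on Reinhardt Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

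\begin{document}

\begin{abstract}
Let $\Omega\subset\C^d$ be a bounded pseudoconvex Reinhardt domain whose
logarithmic image has a recession cone with nonempty interior. We prove
that the Bergman kernel of $\Omega$ has zeros unless this cone is
generated by a basis of $\Z^d$. The proof rests on a trace identity in
which the norms of the monomials cancel. We deduce a solution of the
Lu Qi-Keng problem, in every dimension, when the logarithmic image is an
arbitrary convex cone or a polyhedron with rational normals. This contains
the classification of generalized Hartogs triangles due to Deng and Fu and
to Fu. We also strengthen the positivity bound of Deng and Fu and extend
it, with an exact count of zeros, to all monomial polyhedra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Bergman kernel $K_\Omega$ of a bounded domain $\Omega\subset\C^d$ is
the reproducing kernel of the space $A^2(\Omega)$ of holomorphic functions
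that are square integrable for Lebesgue measure. It is positive on the
diagonal, and $\Omega$ is a \emph{Lu Qi-Keng domain} if $K_\Omega$
vanishes nowhere on $\Omega\times\Omega$. Balls and polydiscs have this
biholomorphically invariant property. Annuli do not \cite{Rosenthal1969},
nor do certain convex complete Reinhardt domains
\cite{BoasFuStraube1999}. The survey \cite{Boas2000} describes the history
of the problem.

Much recent work concerns the generalized Hartogs triangles
\[
 H_\gamma=\{z\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad\gamma>0.
\]
Edholm \cite{Edholm2016} and Edholm and McNeal \cite{EdholmMcNeal2017}
found kernel zeros for $\gamma\ge2$, while the kernel is zero-free when
$1/\gamma$ is an integer. For coprime integers $m>n\ge1$, and with
$t_j=z_j\overline{w_j}$, there is a polynomial $P_{m,n}$ such that
\begin{equation}\label{eq:hartogs}
 K_{H_{m/n}}(z,w)=\frac{P_{m,n}(t_1,t_2)}{m\pi^2(1-t_2)^2(t_2^n-t_1^m)^2}.
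\end{equation}
Edholm and Mathew \cite{EdholmMathew2026} conjectured that the polynomial
$Q_{m,n}(\zeta)=\zeta^{1-2n}P_{m,n}(\zeta,\zeta)$ does not vanish on the
unit circle $\T$, and hence has $m-n$ zeros in the punctured unit disc
$\Dstar$. Deng and Fu \cite[Theorem~1.1]{DengFu2026} proved this by
showing that
\begin{equation}\label{eq:DF}
 e^{-i(m-n)\theta}Q_{m,n}(e^{i\theta})\ge m\sin^2(\theta/2),
 \qquad Q_{m,n}(1)=m^3.
\end{equation}
Their result settles all rational exponents. Fu \cite{Fu2026} then treated
all real $\gamma\in(1,2)$, and concluded that $H_\gamma$ is a Lu Qi-Keng
domain only when $1/\gamma$ is an integer.

These arguments are two-dimensional and start from an explicit formula for
the kernel. In higher dimensions, the rational triangles have natural
analogues, the monomial polyhedra of \cite{BCEM2022}, whose kernels were
computed in \cite{CCGGW2024}. Edholm and Mathew
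\cite[Section~1]{EdholmMathew2026} point out the open problem of deciding
when passing to a quotient creates kernel zeros. We give an obstruction
that answers this for all monomial polyhedra and that also applies when no
closed formula for the kernel is available.

We use multi-index notation. Products and exponentials of vectors are taken
coordinatewise, and $\mathbf1=(1,\dots,1)$. For a bounded pseudoconvex
Reinhardt domain $\Omega\subset\C^d$, put
$\Omega^*=\Omega\cap(\C^*)^d$ and
\begin{align*}
 X_\Omega&=\{x\in\R^d:e^{-x/2}\in\Omega\},\\
 R_\Omega&=\{v\in\R^d:X_\Omega+sv\subset X_\Omega\text{ for all }s\ge0\}.
\end{align*}
The \emph{logarithmic image} $X_\Omega$ is open and convex, and its
\emph{recession cone} $R_\Omega$ is a closed convex cone in
$[0,\infty)^d$. Zwonek \cite{Zwonek1999} used this cone in his description
of Bergman complete Reinhardt domains. A cone is \emph{unimodular} if it is
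generated by a basis of the lattice $\Z^d$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^d$ be a bounded pseudoconvex Reinhardt domain such
that $R_\Omega$ has nonempty interior. If $\Omega$ is a Lu Qi-Keng domain,
then $R_\Omega$ is unimodular. In that case there are a basis
$b_1,\dots,b_d$ of $\Z^d$ and a complete Reinhardt domain $D$, possibly
unbounded, such that $z\mapsto(z^{b_1},\dots,z^{b_d})$ maps $\Omega^*$
biholomorphically onto $D\cap(\C^*)^d$.
\end{theorem}

There is no assumption on the regularity of the boundary, and the cone is
not assumed to be rational or polyhedral. The converse fails in general, by
\cite{BoasFuStraube1999}. For the following two classes we obtain a
necessary and sufficient condition.

\begin{corollary}\label{cor:class}
Let $\Omega\subset\C^d$ be a bounded pseudoconvex Reinhardt domain. Suppose
that $X_\Omega$ is either
\begin{enumerate}
\item[(a)] a translate of an open convex cone, or
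\item[(b)] a finite intersection of open half-spaces with normals in $\Z^d$.
\end{enumerate}
Then $\Omega$ is a Lu Qi-Keng domain if and only if
\begin{equation}\label{eq:model}
 \Omega^*=\{z\in(\C^*)^d:|z^{b_j}|<c_j,\ 1\le j\le d\}
\end{equation}
for a basis $b_1,\dots,b_d$ of $\Z^d$ and constants $c_j>0$.
\end{corollary}

The recession cone of $H_\gamma$ is generated by $(1,0)$ and $(1,\gamma)$.
It is unimodular exactly when $1/\gamma\in\Z$, so case (a) contains the
classifications in \cite{DengFu2026,Fu2026}. For all other $\gamma$,
Theorem~\ref{thm:main} gives zeros for every bounded pseudoconvex Reinhardt
domain with the same cone, such as the intersection of $H_\gamma$ with a
ball centered at the origin. Further examples appear in
Remark~\ref{rem:examples}. Apart from case (b), we do not treat recession
cones with empty interior.

Our second theorem strengthens and extends \eqref{eq:DF}. Let $B$ be a
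nonsingular integer $d\times d$ matrix whose rows $b_1,\dots,b_d$ are
primitive, that is, the entries of each row have greatest common divisor
one. Put
\[
 \Delta=|\det B|,\qquad
 \Omega_B=\{z\in(\C^*)^d:|z^{b_j}|<1,\ 1\le j\le d\}.
\]
Off the coordinate hyperplanes, every monomial polyhedron has this form.
With $t=z\overline w$, the kernel is
\begin{equation}\label{eq:GB}
 K_{\Omega_B}(z,w)=\frac{G_B(t)}{\pi^dt_1\cdots t_d}
 \prod_{j=1}^d\frac{t^{b_j}}{(1-t^{b_j})^2}
\end{equation}
for a Laurent polynomial $G_B$; see \cite{CCGGW2024} or
Lemma~\ref{lem:fejer}.

\begin{theorem}\label{thm:positive}
\textup{(i)} Let $\theta\in\R^d$ and $s_j=\sin^2(\ip{b_j}\theta/2)$. Then
\begin{equation}\label{eq:bound}
 G_B(e^{i\theta})\ge\Delta^{1-d}
 \Bigl(\Delta\sum_{h=1}^d\prod_{j\ne h}s_j-(d-1)\prod_{j=1}^ds_j\Bigr),
 \qquad G_B(\mathbf1)=\Delta^2.
\end{equation}

\textup{(ii)} Let $v\in\Z^d$ satisfy $k_j:=\ip{b_j}v>0$ for all $j$, and put
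\[
 N=\max\Bigl\{\sum_j\lambda_jk_j:
 \lambda\in(-1,1)^d,\ \sum_j\lambda_jb_j\in\Z^d\Bigr\}.
\]
For almost every $\omega\in\T^d$, the function
$g_\omega(\zeta)=G_B(\omega_1\zeta^{v_1},\dots,\omega_d\zeta^{v_d})$ is
strictly positive on $\T$ and has exactly $N$ zeros in $\Dstar$, counted
with multiplicity. If $k_1,\dots,k_d$ are pairwise coprime, the same holds
for $\omega=\mathbf1$.
\end{theorem}

For $H_{m/n}$ and $v=(1,1)$, part (ii) is the Edholm--Mathew conjecture,
and part (i) adds at least $(m-1)\sin^2((m-n)\theta/2)$ to the lower bound
in \eqref{eq:DF}; see Remark~\ref{rem:hartogs}. The proof of
Theorem~\ref{thm:positive} adapts the Fej\'er kernel method of Deng and Fu.

Theorem~\ref{thm:main} needs a different method. If the kernel is
zero-free, a winding number argument shows that its Laurent series has a
single lowest exponent, which forces $R_\Omega$ to be the cone over a
lattice polytope. The kernel also keeps a fixed sign on each real orthant.
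We integrate it over translates of $X_\Omega$. The norms of the monomials
cancel, leaving a generating function for the lattice points of the dual
cone. Since the translates are nested, this generating function is
monotone. An examination of its terms shows that monotonicity on every
orthant is possible only for a unimodular cone.

Section~\ref{sec:kernel} sets up the series and finds its lowest exponent.
Theorem~\ref{thm:main}, Corollary~\ref{cor:class}, and
Theorem~\ref{thm:positive} are proved in Sections~\ref{sec:main},
\ref{sec:class}, and~\ref{sec:positive}, respectively. We use standard
facts about recession cones and faces of polyhedra from
\cite{Rockafellar1970,Schrijver1986}.

\section{The kernel series and its lowest exponent}\label{sec:kernel}

In what follows, $X\subset\R^d$ is a nonempty open convex set containing no
line. Its recession cone $R$ is closed and contains no line, so the dual
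cone
\[
 \sigma=\{\xi\in\R^d:\ip\xi v\ge0\text{ for all }v\in R\}
\]
has nonempty interior. This interior consists of the $\xi$ that are
positive on $R\setminus\{0\}$. Put
\[
 M=\sigma\cap\Z^d,\qquad S=(\Int\sigma)\cap\Z^d,\qquad
 \varphi_X(\beta)=\int_Xe^{-\ip\beta x}\,dx,
\]
and
\[
 \Omega_X=\{e^{-x/2+i\theta}:x\in X,\ \theta\in\R^d\},\qquad
 U_X=\{e^{-x+i\theta}:x\in X,\ \theta\in\R^d\}.
\]
By convexity, $U_X=\{z\overline w:z,w\in\Omega_X\}$. We begin with some
standard facts.

\begin{lemma}\label{lem:kernel}
\textup{(i)} For $\beta\in\Z^d$, we have $\varphi_X(\beta)<\infty$ if and
only if $\beta\in S$. In that case there are $c,C>0$ with
$\ip\beta x\ge c|x|-C$ on $X$.

\textup{(ii)} The series
\begin{equation}\label{eq:kappa}
 \kappa_X(t)=\sum_{\beta\in S}\frac{t^\beta}{\varphi_X(\beta)}
\end{equation}
converges absolutely and locally uniformly on $U_X$, and
\[
 K_{\Omega_X}(z,w)=\frac{\kappa_X(t)}{\pi^dt_1\cdots t_d},
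 \qquad t=z\overline w.
\]

\textup{(iii)} A bounded pseudoconvex Reinhardt domain $\Omega$ with
$X_\Omega=X$ is a Lu Qi-Keng domain if and only if $\kappa_X$ has no zeros
in $U_X$.
\end{lemma}

\begin{proof}
(i) If $\ip\beta v\le0$ for some nonzero $v\in R$, then $X$ contains a
half-cylinder in the direction $v$ on which $e^{-\ip\beta x}$ is bounded
away from zero. Thus $\varphi_X(\beta)=\infty$. Now let $\beta\in S$. If no
constants $c,C$ existed, we could find $x_n\in X$ with
$\ip\beta{x_n}<|x_n|/n-n$. Then $|x_n|\to\infty$, and a limit point $v$ of
$x_n/|x_n|$ would be a unit vector in $R$ with $\ip\beta v\le0$. This is
impossible, so the inequality holds and $\varphi_X(\beta)<\infty$.

(ii) Suppose that $X$ contains the ball of radius $2\delta$ about $x$. For
$\beta\ne0$, integration over the ball of radius $\delta/2$ about
$x-\frac32\delta\beta/|\beta|$ gives
\begin{equation}\label{eq:decay}
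 \frac{e^{-\ip\beta x}}{\varphi_X(\beta)}\le C_\delta e^{-\delta|\beta|},
\end{equation}
and the case $\beta=0$ is clear. This proves convergence. In polar
coordinates, the squared norm of $z^{\beta-\mathbf1}$ on $\Omega_X$ is
$\pi^d\varphi_X(\beta)$. The Laurent monomials of finite norm are an
orthogonal basis of $A^2(\Omega_X)$, which gives the formula for the kernel.

(iii) Square-integrable holomorphic functions extend across the coordinate
hyperplanes, so $K_\Omega$ restricts to the kernel of $\Omega^*=\Omega_X$.
This proves one implication. Conversely, suppose that $\kappa_X$ is
zero-free. The zero set of the holomorphic function
$K_\Omega(z,\overline w)$ on $\Omega\times\Omega$ then lies in the
coordinate hyperplanes. If it were nonempty, it would have pure codimension
one. After exchanging $z$ and $w$ if necessary, it would contain
$Z\times\Omega$ for a component $Z$ of some $\Omega\cap\{z_j=0\}$. This
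contradicts $K_\Omega(z,z)>0$ for $z\in Z$.
\end{proof}

From here to the end of Section~\ref{sec:main} we assume that
\begin{equation}\label{eq:H}
 \Int R\ne\varnothing
 \qquad\text{and}\qquad
 \kappa_X\text{ has no zeros in }U_X.
\end{equation}
The first condition implies that $\sigma$ contains no line and that
\begin{equation}\label{eq:proper}
 \ip\xi v\ge c_v|\xi|\qquad(\xi\in\sigma,\ v\in\Int R),
\end{equation}
where $c_v>0$ is the distance from $v$ to $\partial R$.

The next proof uses winding numbers in the way they are used to define the
order of a component of the complement of an amoeba \cite{FPT2000}.
Extracting the lowest terms of the series is also the starting point of
\cite{Fu2026}.

\begin{lemma}\label{lem:lowest}
There is $\beta_0\in S$ such that $S=\beta_0+M$. Moreover,
\begin{equation}\label{eq:sign}
 \eps^{\beta_0}\kappa_X(\eps e^{-x})>0
 \qquad(x\in X,\ \eps\in\{\pm1\}^d).
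\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Define the $j$th
entry of $\beta_0\in\Z^d$ to be the winding number about $0$ of the loop
$\phi\mapsto\kappa_X(e^{-x+i\phi\mathbf e_j})$, $0\le\phi\le2\pi$. Since
$X$ is connected and $\kappa_X$ is zero-free, $\beta_0$ does not depend on
$x\in X$.

Let $v\in\Int R$ have rationally independent entries. By \eqref{eq:proper},
$\ip\cdot v$ attains its minimum on $S$, and it does so at a unique point
$\beta(v)$. Fix $x\in X$ and put $t=e^{-x-sv+i\theta}$. Dominated
convergence in \eqref{eq:kappa} gives
\begin{equation}\label{eq:dominant}
 t^{-\beta(v)}\kappa_X(t)\longrightarrow\frac1{\varphi_X(\beta(v))}>0
 \qquad(s\to\infty),
\end{equation}
uniformly in $\theta$. Computing the winding numbers at $x+sv$ for large
$s$, we find $\beta(v)=\beta_0$. Thus $\beta_0\in S$, and
$\ip{\beta-\beta_0}v\ge0$ for all $\beta\in S$. The vectors $v$ considered
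are dense in $R$, so $S\subset\beta_0+M$. The reverse inclusion holds
because $\Int\sigma+\sigma\subset\Int\sigma$.

The left side of \eqref{eq:sign} is real, continuous, and nonzero on $X$.
It is positive at $x+sv$ for large $s$ by \eqref{eq:dominant}, and hence
positive throughout $X$.
\end{proof}

The following lemma reduces to a theorem of Thurston on integer-valued
norms \cite[Theorem~2]{Thurston1986}. We give an argument through exposed
points, as in de la Salle \cite{delaSalle}.

\begin{lemma}\label{lem:polytope}
The set $\Pi=\{v\in R:\ip{\beta_0}v=1\}$ is a polytope with vertices in
$\Z^d$, and it generates $R$.
\end{lemma}

\begin{proof}
Since $\beta_0\in\Int\sigma$, the set $\Pi$ is compact and convex and
generates $R$. Put $h(\xi)=\min_{v\in\Pi}\ip\xi v$. Suppose that
$\beta\in\Z^d$ and $h(\beta)\notin\Z$. Then
$\beta'=\beta-\lfloor h(\beta)\rfloor\beta_0$ satisfies $0<h(\beta')<1$.
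This means that $\beta'\in S$ and $\beta'-\beta_0\notin\sigma$, contrary to
Lemma~\ref{lem:lowest}. Therefore $h(\Z^d)\subset\Z$.

Let $p$ be an exposed point of $\Pi$, so that $p$ is the unique minimizer
on $\Pi$ of some $\xi\in\R^d$. Choose $\xi_n\in\Z^d$ with $\xi_n/n\to\xi$.
Fix $j$, and let $p_n,p_n'\in\Pi$ minimize $\xi_n$ and
$\xi_n+\mathbf e_j$, respectively. Every limit point of either sequence
minimizes $\xi$, so both sequences converge to $p$. Also,
\[
 \ip{\mathbf e_j}{p_n'}\le h(\xi_n+\mathbf e_j)-h(\xi_n)
 \le\ip{\mathbf e_j}{p_n}.
\]
The middle term is an integer, and hence $p\in\Z^d$. In particular, $\Pi$
has finitely many exposed points. A compact convex set is the closed convex
hull of its exposed points \cite[Section~18]{Rockafellar1970}, which
finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\mathcal V\subset\Z^d$ be the vertex set of $\Pi$. Then
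\[
 \sigma=\{\xi:\ip\xi p\ge0\text{ for all }p\in\mathcal V\},
 \qquad \ip{\beta_0}p=1\quad(p\in\mathcal V).
\]
In particular, $\sigma$ is a rational polyhedral cone. By the
\emph{generators} of a face of $\sigma$ we mean the primitive lattice
vectors on its extreme rays. A face is \emph{simplicial} if its generators
are linearly independent. Every face is obtained by making some of the
displayed inequalities into equalities. Consequently, each facet of a face
$\tau$ has the form $\tau\cap p^\perp$ with $p\in\mathcal V$.

Identity \eqref{eq:trace} below computes the trace of a diagonal
contraction acting on square-integrable holomorphic $d$-forms. It is an
elementary relative of the fixed point formula of Donnelly and Fefferman
\cite{DonnellyFefferman1986}.

\begin{lemma}\label{lem:trace}
Let $v\in\Int R$ and $\eps\in\{\pm1\}^d$, and put $t=\eps e^{-v}$. Then
\begin{equation}\label{eq:trace}
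 \int_{X+v}\kappa_X(\eps e^{-x})\,dx=\sum_{\beta\in S}t^\beta.
\end{equation}
Moreover, for every $p\in\mathcal V$ and every face $\tau$ of $\sigma$,
including $\sigma$ itself,
\begin{equation}\label{eq:key}
 \sum_{\alpha\in\tau\cap\Z^d}\bigl(1+\ip\alpha p\bigr)t^\alpha\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We have $X+v\subset X$ and
\[
 \int_{X+v}\frac{e^{-\ip\beta x}}{\varphi_X(\beta)}\,dx=e^{-\ip\beta v}
 \qquad(\beta\in S).
\]
The right side is summable by \eqref{eq:proper}. Thus \eqref{eq:kappa} may
be integrated term by term, which gives \eqref{eq:trace}. By
Lemma~\ref{lem:lowest},
\[
 I(v):=\int_{X+v}|\kappa_X(\eps e^{-x})|\,dx
 =\sum_{\alpha\in M}\eps^\alpha e^{-\ip{\beta_0+\alpha}v}.
\]
For $s\ge0$ we have $X+v+sp\subset X+v$, so $I(v+sp)\le I(v)$. Termwise
differentiation, justified by \eqref{eq:proper}, yields
\[
 0\le-\frac{d}{ds}I(v+sp)\Big|_{s=0}
 =e^{-\ip{\beta_0}v}\sum_{\alpha\in M}\bigl(1+\ip\alpha p\bigr)t^\alpha.
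\]
This is \eqref{eq:key} for $\tau=\sigma$. For another face, write
$\tau=\sigma\cap u^\perp$ with $u\in R$, replace $v$ by $v+su$, and let
$s\to\infty$. By dominated convergence, exactly the terms with
$\alpha\in\tau$ remain.
\end{proof}

Inequality \eqref{eq:key} involves only the cone and the lattice. We draw
two consequences from it.

\begin{lemma}\label{lem:width}
If $b$ is a generator of $\sigma$ and $p\in\mathcal V$, then
$\ip bp\in\{0,1\}$.
\end{lemma}

\begin{proof}
The number $m=\ip bp$ is a nonnegative integer. Suppose that $m\ge2$, and
put
\[
 M_b=\{\alpha\in M:\alpha-b\notin M\}.
\]
Since $\sigma$ contains no line, $0\in M_b$, and each element of $M$ is
uniquely of the form $\alpha+nb$ with $\alpha\in M_b$ and
$n\in\Z_{\ge0}$. Since $b$ is primitive, two distinct elements of $M_b$
never differ by a real multiple of $b$.

The face $R\cap b^\perp$ of $R$ spans $b^\perp$. By avoiding countably many
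proper subspaces of $b^\perp$, we can choose $u$ in its relative interior
so that $\alpha\mapsto\ip\alpha u$ is injective on $M_b$. In particular,
$\ip\alpha u>0$ on $M_b\setminus\{0\}$. Every generator $b'\ne b$ of
$\sigma$ satisfies $\ip{b'}u>0$. When $\alpha\in M_b$ is written as a
nonnegative combination of the generators, the coefficient of $b$ is less
than one. Hence
\begin{equation}\label{eq:Mb}
 |\alpha|\le|b|+C\ip\alpha u\qquad(\alpha\in M_b).
\end{equation}

Let $\eps$ be any sign vector with $\eps^b=-1$. Such vectors exist because
$b\notin2\Z^d$. Fix $v_0\in\Int R$, and apply \eqref{eq:key} with
$\tau=\sigma$ and $v=su+\delta v_0$, where $s,\delta>0$. Summing first over
$n$, we obtain
\[
 \sum_{\alpha\in M_b}t^\alpha
 \left(\frac{1+\ip\alpha p}{1-t^b}+\frac{mt^b}{(1-t^b)^2}\right)\ge0,
 \qquad t^b=-e^{-\delta\ip b{v_0}}.
\]
Let $\delta\downarrow0$. By \eqref{eq:Mb} and dominated convergence,
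\begin{equation}\label{eq:boundary}
 \sum_{\alpha\in M_b}\bigl(2-m+2\ip\alpha p\bigr)
 \eps^\alpha e^{-s\ip\alpha u}\ge0\qquad(s>0).
\end{equation}
The sum tends to $2-m$ as $s\to\infty$. Therefore $m=2$.

Write $\beta_0=\alpha+nb$ with $\alpha\in M_b$. Then $\ip\alpha p=1-2n$ is
odd, so the set $\{\alpha\in M_b:\ip\alpha p>0\}$ is nonempty. By
\eqref{eq:Mb} and the choice of $u$, it has a unique element $\alpha_1$
that minimizes $\ip\cdot u$. If $\alpha_1\in2\Z^d$, then $\alpha_1/2$ would
belong to the same set and have a smaller value. Thus $b$ and $\alpha_1$
are both nonzero in $(\Z/2\Z)^d$. They are equal or linearly independent
there, and in either case we can choose $\eps$ with
\[
 \eps^b=\eps^{\alpha_1}=-1.
\]
Since $m=2$, only the terms with $\ip\alpha p>0$ occur in
\eqref{eq:boundary}. Multiplying by $e^{s\ip{\alpha_1}u}$ and letting
$s\to\infty$ gives $-2\ip{\alpha_1}p\ge0$, a contradiction.
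\end{proof}

The first half of the next proof is close to the theorem of Kaibel and
Wolff \cite{KaibelWolff2000} that simple $0/1$-polytopes are products of
simplices.

\begin{lemma}\label{lem:simplicial}
The cone $\sigma$ is simplicial.
\end{lemma}

\begin{proof}
Otherwise, let $\tau$ be a nonsimplicial face of smallest dimension, say
$l+1\ge3$. Its facets are simplicial. Fix one of them, $\tau\cap p^\perp$
with $p\in\mathcal V$, and denote its generators by $a_1,\dots,a_l$. Let
$b_1,\dots,b_r$ be the other generators of $\tau$. Then $r\ge2$, and
Lemma~\ref{lem:width} gives
\[
 \ip{a_i}p=0,\qquad\ip{b_j}p=1.
\]
For each $i$, the vectors $a_h$ with $h\ne i$ generate a face of
codimension two in $\tau$. This face lies in exactly one further facet
$\tau\cap p_i^\perp$, where $p_i\in\mathcal V$. That facet is simplicial
and does not contain $a_i$, so it contains exactly one of the $b_j$, say
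$b_{j(i)}$. By Lemma~\ref{lem:width} again,
\[
 \ip{a_h}{p_i}=\delta_{hi},\qquad\ip{b_j}{p_i}=1-\delta_{j,j(i)}.
\]
In particular, $p,p_1,\dots,p_l$ are linear coordinates on the span $V$ of
$\tau$.

The sets $I_j=\{i:j(i)=j\}$ partition $\{1,\dots,l\}$. All $l+1$
coordinates of the vector
\begin{equation}\label{eq:eta}
 \eta=b_j+\sum_{i\in I_j}a_i
\end{equation}
are equal to one, so $\eta$ does not depend on $j$. No $I_j$ is empty:
otherwise $b_j=\eta=b_{j'}+\sum_{i\in I_{j'}}a_i$ for $j'\ne j$, although
$b_j$ spans an extreme ray.

Every $\alpha\in V$ can be written uniquely as
\[
 \alpha=n\eta+\sum_{i=1}^lc_ia_i,
 \qquad n=\ip\alpha p,\quad c_i=\ip\alpha{p_i}-n.
\]
Hence $\eta,a_1,\dots,a_l$ is a basis of $V\cap\Z^d$. By \eqref{eq:eta},
\[
 \sum_j\mu_jb_j+\sum_i\nu_ia_i
 =\Bigl(\sum_j\mu_j\Bigr)\eta+\sum_i(\nu_i-\mu_{j(i)})a_i.
\]
It follows that $\alpha\in\tau$ if and only if
\[
 n\ge\sum_{j=1}^r\mu_j(c),\qquad\text{where}\quad
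 \mu_j(c)=\max\Bigl\{0,\max_{i\in I_j}(-c_i)\Bigr\}.
\]
Thus each point of $\tau\cap\Z^d$ has a unique expression
\[
 n_0\eta+\sum_{j=1}^r\Bigl(\mu_jb_j+\sum_{i\in I_j}\nu_ia_i\Bigr)
\]
in which all coefficients are nonnegative integers and, for each $j$, at
least one of $\mu_j$ and $\nu_i$, $i\in I_j$, is zero. Indeed, these
conditions force $\mu_j=\mu_j(c)$ and $\nu_i=c_i+\mu_{j(i)}(c)$.

Let $t=\eps e^{-v}$ with $v\in\Int R$. Subtracting the tuples in which all
entries are positive, we see that the $j$th bracket has generating function
\[
 \frac{1-t^\eta}{(1-t^{b_j})\prod_{i\in I_j}(1-t^{a_i})}.
\]
After summing over $n_0$, we obtain
\[
 E:=\sum_{\alpha\in\tau\cap\Z^d}t^\alpha
 =\frac{(1-t^\eta)^{r-1}}{\prod_{j=1}^r(1-t^{b_j})\prod_{i=1}^l(1-t^{a_i})}>0.
\]
Differentiation with respect to $v$ in the direction $-p$ multiplies
$t^\alpha$ by $\ip\alpha p$. Therefore
\begin{equation}\label{eq:negative}
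 \sum_{\alpha\in\tau\cap\Z^d}\bigl(1+\ip\alpha p\bigr)t^\alpha
 =E\cdot\left(1+\sum_{j=1}^r\frac{t^{b_j}}{1-t^{b_j}}
 -(r-1)\frac{t^\eta}{1-t^\eta}\right).
\end{equation}

A basis of $V\cap\Z^d$ extends to a basis of $\Z^d$. We may therefore
choose $\eps$ so that $\eps^\eta=1$ and $\eps^{a_i}=-1$ for exactly one $i$
in each $I_j$. Then $t^{b_j}<0$ for all $j$, by \eqref{eq:eta}, while
$t^\eta=e^{-\ip\eta v}$ tends to $1$ from below as $v\to0$ in $\Int R$.
Since $r\ge2$, the right side of \eqref{eq:negative} is negative for small
$v$. This contradicts \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:unimodular}
Under assumption \eqref{eq:H}, the cone $R$ is unimodular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:simplicial}, $\sigma$ has exactly $d$ generators
$b_1,\dots,b_d$. The facet omitting $b_i$ is $\sigma\cap p_i^\perp$ for
some $p_i\in\mathcal V$, and Lemma~\ref{lem:width} gives
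$\ip{b_j}{p_i}=\delta_{ij}$. Thus the $b_j$ and the $p_i$ are dual bases of
$\Z^d$, and $R=\{v:\ip{b_j}v\ge0\text{ for all }j\}$ is generated by the
$p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\Omega$ is bounded, $X=X_\Omega$ contains no line. It satisfies
\eqref{eq:H} by Lemma~\ref{lem:kernel}(iii), so $R_\Omega$ is unimodular.
Let $B\in\mathrm{GL}_d(\Z)$ have as rows the vectors $b_j$ of the preceding
proof. The automorphism $z\mapsto(z^{b_1},\dots,z^{b_d})$ of $(\C^*)^d$
maps $\Omega^*$ onto $\Omega_{BX}$, and the open set $BX$ has recession
cone $[0,\infty)^d$. Let $D$ be the union of the open polydiscs centered at
the origin with polyradii $e^{-y/2}$, $y\in BX$. Then $D$ is a complete
Reinhardt domain and $D\cap(\C^*)^d=\Omega_{BX}$.
\end{proof}

\section{Proof of Corollary~\ref{cor:class}}\label{sec:class}

For case (b), we show that the absence of zeros passes from a polyhedron to
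its facets. Write $x=(x',x_d)$, and let $1/\infty=0$.

\begin{lemma}\label{lem:facet}
Let $d\ge2$, and let $X\subset\{x_d>0\}$ be an open convex polyhedron
containing no line. Suppose that
$\overline X\cap\{x_d=0\}=\overline F\times\{0\}$, where
$F\subset\R^{d-1}$ is a nonempty open polyhedron. Then
\[
 s^2\kappa_X(t',e^{-s})\longrightarrow\kappa_F(t')\qquad(s\downarrow0)
\]
locally uniformly on $U_F$. If $\kappa_X$ is zero-free, then so is
$\kappa_F$.
\end{lemma}

\begin{proof}
For $\beta'\in\Z^{d-1}$ we first show that, as $n\to+\infty$,
\begin{equation}\label{eq:moment}
 n\varphi_X(\beta',n)
 =\int_0^\infty\!\!\int_{\R^{d-1}}\chi_X(x',y/n)\,
 e^{-\ip{\beta'}{x'}-y}\,dx'\,dy
 \longrightarrow\varphi_F(\beta').
\end{equation}
The indicator function $\chi_X(x',y/n)$ tends to $\chi_F(x')$ whenever
$x'\notin\partial F$. If $\varphi_F(\beta')=\infty$, Fatou's lemma gives
\eqref{eq:moment}. Otherwise $\beta'$ is positive on the nonzero vectors of
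the recession cone of $F$, which is $R\cap\{v_d=0\}$. Since $R$ is finitely
generated and lies in $\{v_d\ge0\}$, we have $(\beta',n_0)\in S$ for some
$n_0\ge1$. By Lemma~\ref{lem:kernel}(i), the integrand is at most
$e^{C-c|x'|-y/2}$ for $n\ge2n_0$, and dominated convergence applies.

Let $L\subset F$ be nonempty and compact. Choose $\delta\in(0,1)$ so that,
for every $x'\in L$, the set $X$ contains the product of the ball of radius
$2\delta$ about $x'$ with the interval $(0,2\delta)$. Integrating over this
product as in \eqref{eq:decay}, we get
\begin{equation}\label{eq:majorant}
 \frac{e^{-\ip{\beta'}{x'}}}{\varphi_X(\beta',n)}
 \le Ce^{-\delta|\beta'|}\cdot
 \begin{cases}n,&n\ge1,\\ e^{-\delta|n|},&n\le0,\end{cases}
 \qquad x'\in L.
\end{equation}
For $0<s<\delta/2$, the coefficient of $(t')^{\beta'}$ in
$s^2\kappa_X(t',e^{-s})$ is
\[
 c_s(\beta')=s^2\sum_{n\in\Z}\frac{e^{-ns}}{\varphi_X(\beta',n)}.
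\]
For fixed $\beta'$ and $n_1$, the terms with $n\le n_1$ contribute
$O(s^2)$, by \eqref{eq:majorant}. Since $s^2\sum_{n\ge1}ne^{-ns}\to1$, it
follows from \eqref{eq:moment} that $c_s(\beta')\to1/\varphi_F(\beta')$.
Also, \eqref{eq:majorant} gives
$c_s(\beta')e^{-\ip{\beta'}{x'}}\le C'e^{-\delta|\beta'|}$ uniformly in $s$
and in $x'\in L$. This proves locally uniform convergence.

Finally, $F$ contains no line, so $\kappa_F(e^{-x'})>0$ on $F$. The last
assertion now follows from Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
If \eqref{eq:model} holds, then $z\mapsto(z^{b_j}/c_j)_{j=1}^d$ maps
$\Omega^*$ biholomorphically onto $(\Dstar)^d$. The kernel of the latter
domain is that of the polydisc and has no zeros. By Lemma~\ref{lem:kernel},
$\Omega$ is a Lu Qi-Keng domain.

Conversely, suppose that $\kappa_X$ is zero-free, where $X=X_\Omega$.
Condition \eqref{eq:model} says that $\overline X$ is a translate of a
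unimodular cone. In case (a), $\overline X$ is a translate of $R$, so this
follows from Proposition~\ref{prop:unimodular}.

For case (b), it is enough to prove the following claim, which reduces it
to case (a). If $X\subset\R^d$ is a nonempty open polyhedron with integer
normals that contains no line, and if $\kappa_X$ is zero-free, then
$\overline X$ is a translate of a cone.

We use induction on $d$. For $d=1$, Rosenthal's theorem
\cite{Rosenthal1969} states that the kernel of every annulus
$\{r_1<|z|<r_2\}$ with $0<r_1<r_2<\infty$ has zeros. Hence $X$ is a
half-line. Let $d\ge2$. For $A\in\mathrm{GL}_d(\Z)$ and $x_0\in\R^d$, a
change of variables in \eqref{eq:kappa} gives
\[
 \kappa_{AX+x_0}(e^{-A\zeta-x_0})=\kappa_X(e^{-\zeta})
 \qquad(\zeta\in X+i\R^d).
\]
Since the normals are integral, such a transformation puts any given facet
in the position of Lemma~\ref{lem:facet}. By that lemma and the induction
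hypothesis, every facet of $\overline X$ is a translate of a cone. Each
edge lies in a facet, so $\overline X$ has no bounded edge. The vertices
and bounded edges of a polyhedron containing no line form a nonempty
connected graph. Thus $\overline X$ has a single vertex $x_0$, and
$\overline X=x_0+R$.
\end{proof}

\begin{remark}\label{rem:examples}
We give three applications in higher dimensions.

(1) For real $\gamma_1,\dots,\gamma_d>0$, the domain
\[
 \{z\in\C^d:|z_1|^{\gamma_1}<|z_2|^{\gamma_2}<\dots<|z_d|^{\gamma_d}<1\}
\]
is a Lu Qi-Keng domain if and only if every ratio $\gamma_{j+1}/\gamma_j$
is an integer. Indeed, the dual cone is generated by $\mathbf e_d$ and the
vectors $\gamma_j\mathbf e_j-\gamma_{j+1}\mathbf e_{j+1}$. It is rational
only if all the ratios are rational, and the determinant of its primitive
generators is then the product of their reduced denominators.

(2) The domain $\{(z',z_d)\in\C^{d-1}\times\C:\|z'\|^\gamma<|z_d|<1\}$,
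where the norm is Euclidean, is a Lu Qi-Keng domain if and only if
$1/\gamma\in\Z$. Its recession cone is generated by
$\mathbf e_1,\dots,\mathbf e_{d-1}$ and $(1,\dots,1,\gamma)$, so necessity
follows from Theorem~\ref{thm:main}. If $1/\gamma\in\Z$, the domain is
biholomorphic to the product of a ball and $\Dstar$.

(3) The kernel of $\{z\in\C^3:|z_3|<|z_1|<1,\ |z_3|<|z_2|<1\}$ has zeros,
because the recession cone has four extreme rays.
\end{remark}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

Here $X=\{x:\ip{b_j}x>0,\ 1\le j\le d\}$, so that $\Omega_X=U_X=\Omega_B$.
Write $\beta=\sum_j\lambda_j(\beta)b_j$ and $y_+=\max\{y,0\}$. We use the
unnormalized Fej\'er kernel
\[
 T_\Delta(u)=\sum_{a\in\Z}(\Delta-|a|)_+e^{iau}
 =\Bigl|\sum_{a=0}^{\Delta-1}e^{iau}\Bigr|^2.
\]
Since $T_\Delta(u)\sin^2(u/2)=\sin^2(\Delta u/2)$, it satisfies
\begin{equation}\label{eq:fejer-lower}
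 T_\Delta(u)\ge\sin^2(\Delta u/2)\qquad(u\in\R).
\end{equation}
The second identity in the next lemma is a $d$-dimensional form of
\cite[Lemma~3.1]{DengFu2026}.

\begin{lemma}\label{lem:fejer}
Formula \eqref{eq:GB} holds with
\begin{equation}\label{eq:G-sum}
 G_B(t)=\Delta\sum_{\beta\in\Z^d}t^\beta
 \prod_{j=1}^d\bigl(1-|\lambda_j(\beta)|\bigr)_+.
\end{equation}
If $\mathbb E$ denotes the average over $\ell\in\{0,\dots,\Delta-1\}^d$,
then
\begin{equation}\label{eq:G-fejer}
 G_B(e^{i\theta})=\Delta^{1-d}\,\mathbb E\prod_{j=1}^dY_j,
 \qquad
 Y_j=T_\Delta\!\left(\frac{\ip{b_j}{\theta+2\pi\ell}}\Delta\right).
\end{equation}
Moreover, $\mathbb EY_j=\Delta$ for every $j$.
\end{lemma}

\begin{proof}
The substitution $y=Bx$ gives
$1/\varphi_X(\beta)=\Delta\prod_j\lambda_j(\beta)_+$. By
Lemma~\ref{lem:kernel}, the function $G_B$ defined by \eqref{eq:GB} is
\[
 \kappa_X(t)\prod_{j=1}^d(t^{b_j}-2+t^{-b_j}).
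\]
The $j$th factor takes the second difference of the coefficients in
$\lambda_j$. Thus \eqref{eq:G-sum} follows from the identity
$(\lambda-1)_+-2\lambda_++(\lambda+1)_+=(1-|\lambda|)_+$.

Since $\Delta B^{-1}$ is an integer matrix, $\beta\mapsto
a=\Delta\lambda(\beta)$ is a bijection from $\Z^d$ onto the set of
$a\in\Z^d$ with $\sum_ja_jb_j\in\Delta\Z^d$. The indicator function of this
set is $\mathbb E\prod_je^{2\pi ia_j\ip{b_j}\ell/\Delta}$. Hence
\[
 G_B(e^{i\theta})=\Delta^{1-d}\,\mathbb E\sum_{a\in\Z^d}\prod_{j=1}^d
 (\Delta-|a_j|)_+\,e^{ia_j\ip{b_j}{\theta+2\pi\ell}/\Delta},
\]
which is \eqref{eq:G-fejer}. In the average of a single factor $Y_j$, only
the terms with $a_jb_j\in\Delta\Z^d$ and $|a_j|<\Delta$ survive. As $b_j$
is primitive, this leaves $a_j=0$, and $\mathbb EY_j=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(i) By \eqref{eq:fejer-lower}, $Y_j\ge s_j\ge0$ for every $\ell$. Expanding
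$\prod_j(s_j+(Y_j-s_j))$ and discarding nonnegative terms gives
\[
 \prod_{j=1}^dY_j\ge\prod_{j=1}^ds_j
 +\sum_{h=1}^d(Y_h-s_h)\prod_{j\ne h}s_j.
\]
Averaging and applying Lemma~\ref{lem:fejer}, we obtain the inequality in
\eqref{eq:bound}. At $\theta=0$, the product $\prod_jY_j$ equals
$\Delta^{2d}$ if $B\ell\in\Delta\Z^d$ and vanishes otherwise. The number of
such $\ell$ is the index of $\Delta\Z^d$ in $\Delta B^{-1}\Z^d$, which is
$\Delta$. Therefore
\[
 G_B(\mathbf1)=\Delta^{1-d}\cdot\Delta^{-d}\cdot\Delta\cdot\Delta^{2d}
 =\Delta^2.
\]

(ii) The lower bound in \eqref{eq:bound} is positive whenever at most one
$s_j$ vanishes. This is clear if exactly one vanishes. If none does, it
follows from $\sum_h\prod_{j\ne h}s_j\ge d\prod_js_j$. Hence, for
$\zeta\in\T$, we have $g_\omega(\zeta)>0$ unless
\begin{equation}\label{eq:two}
 \omega^{b_h}\zeta^{k_h}=\omega^{b_j}\zeta^{k_j}=1
 \qquad\text{for some }h\ne j.
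\end{equation}
Condition \eqref{eq:two} implies $\omega^{k_jb_h-k_hb_j}=1$, which confines
$\omega$ to a null subset of $\T^d$. If $\omega=\mathbf1$ and the $k_j$ are
pairwise coprime, it implies $\zeta=1$, and $g_{\mathbf1}(1)=\Delta^2>0$.
This proves strict positivity in both cases.

By \eqref{eq:G-sum} and its symmetry under $\beta\mapsto-\beta$, the
function $g_\omega$ is a Laurent polynomial with exponents in $[-N,N]$. The
coefficient of $\zeta^{-N}$ is a nonzero Laurent polynomial in $\omega$
with positive coefficients. It is therefore nonzero at $\omega=\mathbf1$
and at almost every $\omega\in\T^d$. For such $\omega$, the function
$g_\omega$ has order exactly $-N$ at the origin. When it is also positive
on $\T$, its winding number there is zero, and the argument principle gives
exactly $N$ zeros in $\Dstar$.
\end{proof}

\begin{remark}\label{rem:hartogs}
For $H_{m/n}$ with $m>n$ coprime, take $b_1=(m,-n)$, $b_2=(0,1)$, and
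$v=(1,1)$. Then $\Delta=m$ and $(k_1,k_2)=(k,1)$, where $k=m-n$. The
integer $N$ is less than $k+1$, and the choice
$\lambda=(1-1/m,\,1-n/m)$ shows that $N=k$. Comparing \eqref{eq:hartogs}
with \eqref{eq:GB}, we find
\[
 P_{m,n}(t)=mt_1^{m-1}t_2^nG_B(t),\qquad
 Q_{m,n}(\zeta)=m\zeta^kG_B(\zeta,\zeta).
\]
Theorem~\ref{thm:positive} thus gives $k$ zeros of $Q_{m,n}$ in $\Dstar$,
the value $Q_{m,n}(1)=m^3$, and the bound
\[
 e^{-ik\theta}Q_{m,n}(e^{i\theta})
 \ge m\sin^2\frac\theta2
 +\Bigl(m-\sin^2\frac\theta2\Bigr)\sin^2\frac{k\theta}2.
\]
This is strictly stronger than \eqref{eq:DF} whenever $e^{ik\theta}\ne1$.
\end{remark}

\end{document}
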